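\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{deft}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sub}{\subseteq}

\title[Root supersystems]{Root Supersystems without Finiteness, Integrality or Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B22, 17B65, 20F55}
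\keywords{Root supersystem, nonsingular root, Eichler transformation}

\begin{document}

\begin{abstract}
We determine all irreducible root supersystems which contain a nonsingular root, assuming only the closure axioms. Local finiteness, integrality and nondegeneracy are all dropped. Besides extensions of the known systems, there is one family of rank two and one family attached to quadratic forms over subfields. For nondegenerate forms, exactly one of the new systems is locally finite; it has $48$ roots.
\end{abstract}

\maketitle

\section{Introduction}
In 1996, Serganova \cite{S} gave axioms for the root systems of basic classical Lie superalgebras and classified the finite sets satisfying them. Such a set is symmetric and is stable under the reflections in its nonisotropic roots. If $\de$ is a nonsingular (that is, self-orthogonal) root and $\be$ is a root not orthogonal to $\de$, then $\be+\de$ or $\be-\de$ is a root. We call these three requirements the \emph{closure axioms}. Building on the work of Loos and Neher \cite{LN}, Yousofzadeh \cite{Y1} carried the classification over to arbitrary dimension and to any field $\F$ of characteristic zero. Her theorem has three hypotheses in addition to the closure axioms: the real roots are locally finite, the Cartan numbers are integers, and the form is nondegenerate.

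Two of these hypotheses have since been relaxed. Yousofzadeh \cite{Y2} studied degenerate forms under a root string axiom. Gorelik and Shaviv \cite[Theorem 2.1]{GS} proved that, in a finite dimensional nondegenerate complex space, an irreducible system with integral Cartan numbers and a nonsingular root must be finite. They also described the degenerate finite dimensional systems which generate a lattice and in which exactly one of $\be\pm\de$ is a root. Integrality is an axiom in all of these works.

Here we remove the three hypotheses together. Let $R$ be an irreducible set which satisfies the closure axioms and has a nonsingular root $\de$. The scalars $h$ with $h\de\in R$ form a group $H$, and this group governs the structure of $R$.

If $H=\{\pm1\}$, then integrality holds automatically, and so does local finiteness modulo the radical. In this case $R$ is an explicit extension of a system from the list of \cite{Y1} (Theorem \ref{thmI}). Most of these extensions occur in \cite{Y2} and \cite{GS}. We show, by one argument covering all types, that the closure axioms allow only the extensions listed.

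Our main result is Theorem \ref{thmII}, which treats $H\neq\{\pm1\}$. If the rank is at least three, one additional multiple of one nonsingular root forces a field to appear. The additive span $K$ of $H$ is a subfield of $\F$, and in hyperbolic coordinates $R$ consists of the vectors $(x,y,u)$ outside the radical with
$$x,y\in N\cup-N,\qquad u\in M,\qquad xy-q(u)\in N.$$
Here $(M,q)$ is a quadratic space over $K$, and $N\sub K$ is subject to three elementary conditions. We obtain a similar description in rank two, and in both cases we decide when two such systems are isomorphic.

As a consequence, the integrality and local finiteness assumptions of \cite{Y1} can be replaced by the single assumption that \emph{one line through a nonsingular root contains finitely many roots}. The list then grows by at most one member: a system of rank two with $48$ roots, which exists precisely when $\F$ contains a primitive cube root of unity (Corollary \ref{finite}).

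A nonsingular root is indispensable for results of this kind, since the root system of every Coxeter group satisfies the closure axioms. There are two things that we do not do. We do not decide which of the extensions in Theorem \ref{thmI} are isomorphic. Also, the parameters in Theorem \ref{thmII} are characterized rather than enumerated; Remark \ref{many} shows how abundant they are.

Section 2 fixes the notation and recalls the classification of \cite{S} and \cite{Y1}. In Section 3, we introduce the group $H$ and show that it detects integrality. Section 4 has one subsection for each of the two cases and a last one for the consequences.

\section{Preliminaries}
All vector spaces are over a field $\F$ of characteristic zero and may have any dimension. Let $\V$ be a vector space with a symmetric bilinear form $(\cdot,\cdot)$. We write $\V^0$ for the radical and $v\mapsto\bar v$ for the projection onto $\bar\V:=\V/\V^0$. Put $Q(v):=(v,v)/2$, so that $Q(v+w)=Q(v)+Q(w)+(v,w)$. If $Q(\al)\neq0$, put
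$$\check\al(v):=(v,\al)/Q(\al),\qquad r_\al(v):=v-\check\al(v)\al .$$
For a set $X$ of vectors or scalars, $\pm X$ means $X\cup-X$ and $kX$ means $\{kx\mid x\in X\}$.

\begin{deft}
A \emph{root supersystem} in $\V$ is a spanning set $R\sub\V\setminus\V^0$ such that
\begin{itemize}
\item[(R1)] $R=-R$;
\item[(R2)] $r_\al(R)\sub R$ for every $\al\in R$ with $Q(\al)\neq0$;
\item[(R3)] if $\de,\be\in R$, $Q(\de)=0$ and $(\de,\be)\neq0$, then $\be+\de\in R$ or $\be-\de\in R$.
\end{itemize}
A root $\al\in R$ is \emph{real} if $Q(\al)\ne0$ and \emph{nonsingular} otherwise. These roots form the sets $R_{re}$ and $R_{ns}$. The \emph{Weyl group} $\W$ is generated by the $r_\al$ with $\al\in R_{re}$, and the \emph{rank} is $\dim\bar\V$. We call $R$ \emph{irreducible} if it is not the union of two nonempty orthogonal subsets. An \emph{isomorphism} is a linear bijection which matches the roots and multiplies the form by a nonzero scalar.
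\end{deft}

The axioms never produce a vector of $\V^0$ from vectors outside $\V^0$, so nothing is lost by leaving out zero and the other roots in the radical. A set is \emph{locally finite} if it meets each finite dimensional subspace in a finite set. The locally finite root supersystems of \cite{Y1} are the sets $R\cup\{0\}$, where $R$ is a root supersystem satisfying
\begin{equation}\label{old}
\V^0=\{0\},\qquad \check\al(R)\sub\Z\ \ (\al\in R_{re}),\qquad R_{re}\text{ is locally finite.}
\end{equation}

We write their classification in the usual coordinates. Let $T,P$ be disjoint nonempty sets and let $I:=T\cup P$. Take an orthogonal basis $\{\ep_i\mid i\in I\}$ with $(\ep_t,\ep_t)=1$ for $t\in T$ and $(\ep_p,\ep_p)=-1$ for $p\in P$. Set
\begin{align*}
A(T,P)&:=\{\ep_i-\ep_j\mid i\neq j\}\qquad(|I|\geq3),\\
D(T,P)&:=\{\pm\ep_i\pm\ep_j\mid i\neq j\}\cup\{\pm2\ep_p\mid p\in P\},\\
C(T,P)&:=D(T,P)\cup\{\pm2\ep_t\mid t\in T\},\\
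B(T,P)&:=D(T,P)\cup\{\pm\ep_i\mid i\in I\},\\
BC(T,P)&:=B(T,P)\cup C(T,P).
\end{align*}
Next let $\Phi$ be one of the root systems $\{\pm2\eta_1,\pm2\eta_2\}$, $B_3$, $G_2$, with a nondegenerate invariant form. Let $\Omega=-\Omega$ be, respectively, the Weyl orbit formed by the vectors $\pm\eta_1\pm\eta_2$, by the eight spin weights, or by the six short roots. Assume $(\omega,\omega)\ne0$ for $\omega\in\Omega$, and adjoin a vector $\eta$ orthogonal to $\Phi$ with $(\eta,\eta)=-(\omega,\omega)$. The sets
$$\Phi\cup\{\pm2\eta\}\cup\pm(\eta+\Omega),$$
with $\pm\eta$ added in the third case, are the systems $D(2,1,\lambda)$, $F(4)$ and $G(3)$.

We call all of the above sets \emph{models}. Each is an irreducible root supersystem in its span and has integral Cartan numbers. The radical of the span is zero except for $A(T,P)$ with $|T|=|P|<\infty$, where it is spanned by $\sum_t\ep_t-\sum_p\ep_p$. For $|T|=|P|=2$, the image of $A(T,P)$ modulo the radical is isomorphic to the model of type $C$ with $|I|=2$.

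\begin{Thm}[{\cite{S}, \cite[Theorems 4.28 and 4.37]{Y1}}]\label{known}
An irreducible root supersystem which has a nonsingular root and satisfies \eqref{old} is isomorphic to the image of a model modulo its radical.
\end{Thm}

Call a real root $b$ of a model \emph{ordinary} if $b=d-d'$ for nonsingular roots $d,d'$ such that $d+d'$ is not congruent to a root modulo the radical.

\begin{lem}\label{models}
Let $\dot R$ be a model other than $A(T,P)$ with $|T|=|P|=2$, and let $\dot\V$ be its span.

(i) Distinct roots remain distinct modulo the radical.

(ii) There is a basis $\Pi\sub\dot R$ of $\dot\V$ with $\dot R_{ns}\sub\pm\W_\Pi\Pi$, where $\W_\Pi$ is generated by the reflections in the real roots of $\Pi$.

(iii) Every real root is ordinary, apart from $\pm\ep_i$ in types $B,BC$, the roots $\pm2\ep_i$ in types $C,BC$, and $\pm\eta$ in type $G(3)$.
\end{lem}
\begin{proof}
(i) A nonzero vector of the radical has at least six nonzero coordinates.

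(ii) In the classical types, fix $t_0\in T$ and $p_0\in P$. Take the roots $\ep_t-\ep_{t_0}$ $(t\ne t_0)$, $\ep_p-\ep_{p_0}$ $(p\neq p_0)$ and $\ep_{t_0}-\ep_{p_0}$, and add $\ep_{t_0}+\ep_{p_0}$ unless the type is $A$. In the exceptional types, take a base of $\Phi$ and one root $\eta+\omega$.

(iii) A real root $\pm\ep_i\pm\ep_j$ with $i\neq j$ can be written as $d-d'$ with $d+d'$ of the form $\pm\ep_i\pm\ep_j\pm2\ep_k$, where $k$ lies in the other part of $I$. The difference between this vector and a root is nonzero and has at most five nonzero coordinates, so it is not in the radical. In types $B,D$, use $2\ep_p=(\ep_t+\ep_p)-(\ep_t-\ep_p)$. In the exceptional types, $2\eta=(\eta+\omega)-(-\eta+\omega)$ and $2\omega$ is not a root. Finally, each element of $\Phi$ is $(\eta+\omega)-(\eta+\omega')$ for some $\omega,\omega'\in\Omega$ with $\omega+\omega'\neq0$.
\end{proof}

\section{Root supersystems with a nonsingular root}
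In this section, $R$ is an irreducible root supersystem in $\V$ with $R_{ns}\neq\emptyset$. The conjugacy statement in the next lemma is known under \eqref{old}; see \cite{S} and \cite{Y1}. We check that it needs only the closure axioms.

\begin{lem}\label{conj}
(i) Suppose that a subspace $\V_1\not\sub\V^0$ contains every root which is not orthogonal to it. Then $\V_1=\V$.

(ii) For $\de\in R_{ns}$, we have $R_{ns}=\pm\W\de$, and this set spans $\V$.

(iii) The set $H:=\{h\in\F\mid h\de\in R\}$ does not depend on $\de\in R_{ns}$. It is a subgroup of $\F^\times$ containing $-1$.
\end{lem}
\begin{proof}
(i) The roots not orthogonal to $\V_1$ form a nonempty subset of $\V_1$, which is orthogonal to all the other roots. By irreducibility there are no other roots.

(ii) Put $D:=\pm\W\de$ and let $\V_1$ be its span. Suppose that $\be\in R$, $\xi\in D$ and $(\be,\xi)\ne0$. If $\be$ is real, it is a multiple of $\xi-r_\be\xi\in\V_1$. If $\be$ is nonsingular, then by (R1) and (R3) we may change the sign of $\xi$ so that $\al:=\xi-\be\in R$. Now $Q(\al)=-(\xi,\be)\ne0$ and $\check\al(\xi)=1$, so $\be=r_\al\xi\in D$. By (i), $\V_1=\V$. Thus no root is orthogonal to $D$, and the argument just given shows that $R_{ns}=D$.

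(iii) By (ii), $h\de\in R$ if and only if $hR_{ns}=R_{ns}$.
\end{proof}

We call $H$ the \emph{multiplier group} of $R$.

\begin{lem}\label{plane}
(i) Suppose that $\de,\ga\in R_{ns}$, $(\de,\ga)\neq0$ and $\al=x\de+y\ga\in R$ with $xy\ne0$. Then $r_\al\de=-(y/x)\ga$ and $r_\al\ga=-(x/y)\de$. In particular, $x/y\in H$.

(ii) Suppose that $H=\{\pm1\}$, $\al\in R_{re}$ and $\de\in R_{ns}$. Then $\check\al(\de)\in\{0,\pm1,\pm2\}$. If $\check\al(\de)>0$, then $\de-\al\in R$.
\end{lem}
\begin{proof}
(i) We have $Q(\al)=xy(\de,\ga)$, so $\check\al(\de)=1/x$ and $\check\al(\ga)=1/y$.

(ii) Let $k:=\check\al(\de)\neq0$. The nonsingular root $\ga:=r_\al\de=\de-k\al$ is not orthogonal to $\de$. By (R3) there is $s=\pm1$ for which
$$\al+s\de=k^{-1}\big((1+sk)\de-\ga\big)$$
is a root. Part (i) gives $1+sk\in\{0,\pm1\}$, so $sk\in\{-1,-2\}$.
\end{proof}

The boundedness argument at the start of the next proof is adapted from \cite[Section 2]{GS} and \cite[Section 3]{Y1}, where integrality is assumed.

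\begin{Pro}\label{integral}
The following are equivalent:
\begin{itemize}
\item[(a)] $H=\{\pm1\}$;
\item[(b)] $\check\al(R)\sub\Z$ for all $\al\in R_{re}$;
\item[(c)] the irreducible root supersystem $\bar R$ in $\bar\V$ satisfies \eqref{old}.
\end{itemize}
\end{Pro}
\begin{proof}
Clearly (c) implies (b). Assume (b). By Lemma \ref{conj}(ii) and (R3), there are nonorthogonal $\de,\ga\in R_{ns}$ with $\al:=\de-\ga\in R$. Then $h=\check\al(h\de)\in\Z$ for all $h\in H$. Since $H$ is a group, (a) follows.

Assume (a). For $\be\in R_{re}$, Lemmas \ref{conj}(ii) and \ref{plane}(ii) provide $\de\in R_{ns}$ with
\begin{equation}\label{half}
k\be=\de-r_\be\de,\qquad k=\check\be(\de)\in\{1,2\}.
\end{equation}
Hence $\check\al(R)\sub\frac12\Z\cap[-4,4]$ for each real root $\al$. Let $E$ be a finite dimensional subspace of $\bar\V$. There are finitely many roots whose pairings separate the points of $E$. So $\bar\al/Q(\al)$ takes finitely many values as $\bar\al$ runs over $\bar R_{re}\cap E$. The map $v\mapsto v/Q(v)$ is an involution of the set of nonisotropic vectors. Therefore $\bar R_{re}$ is locally finite.

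Next let $\al,\be$ be nonorthogonal real roots, and put $c:=\check\al(\be)\check\be(\al)\in\Q^\times$. If $c<0$, then $\bar\al,\bar\be$ span a plane on which $r_\al r_\be$ has determinant $1$ and trace $c-2<-2$, hence infinite order. This is impossible, because it permutes a finite spanning set of that plane. So $c>0$, and
\begin{equation}\label{positive}
Q(\be)/Q(\al)=\check\al(\be)/\check\be(\al)\quad\text{is a positive rational number.}
\end{equation}

Finally, suppose that $\check\al(\be)\notin\Z$ for some $\al\in R_{re}$ and $\be\in R$. Then $\be$ is real and $k=2$ in \eqref{half}. By Lemma \ref{plane}(ii), $\be':=\de-\be$ is a root, and $Q(\be')=Q(\be)-(\de,\be)=-Q(\be)$. Also $\check\al(\be')=\check\al(\de)-\check\al(\be)$ is not an integer, so it is nonzero. Thus \eqref{positive} holds for both $\be$ and $\be'$, a contradiction.
\end{proof}

\section{Classification of irreducible root supersystems}
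\begin{deft}
An irreducible root supersystem with a nonsingular root is of \emph{integral type} if its multiplier group is $\{\pm1\}$, and of \emph{nonintegral type} otherwise.
\end{deft}

\subsection{Integral type}
\begin{Example}\label{ext}
Let $\dot R$ be a model with span $\dot\V$, let $\ph:\dot\V\to\V$ be a linear map preserving the forms, and let $L$ be a subgroup of $\V^0$. Put $S_a:=L$ for $a\in\dot R$, with two exceptions.

(1) In types $B$ and $BC$, put $S_{\pm\ep_i}:=S$ for all $i\in I$, where $S$ is a nonempty subset of $\V^0$ with $S+L=S$ and $2S\sub L$. These conditions imply $S=-S$.

(2) In types $C$ and $BC$, put $S_{2\ep_i}:=E_J$ and $S_{-2\ep_i}:=-E_J$ for $J\in\{T,P\}$ and $i\in J$. Here $E_T,E_P$ are nonempty subsets of $L$ such that
\begin{itemize}
\item[(E1)] $2E_J-E_J\sub E_J$, and in type $BC$ also $4S-E_J\sub E_J$;
\item[(E2)] $E_J+2L=E_J$ if $|J|\geq2$;
\item[(E3)] every coset of $2L$ in $L$ is contained in $E_T$ or in $E_P$.
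\end{itemize}
We claim that
$$R:=\bigcup_{a\in\dot R}\big(\ph(a)+S_a\big)$$
is a root supersystem of integral type in its span. Only (R2) and (R3) need an argument, since the remaining properties are inherited from $\dot R$.

Axiom (R2) follows from $S_b-\check a(b)S_a\sub S_{r_ab}$ for $a\in\dot R_{re}$ and $b\in\dot R$. We always have $\check a(b)S_a\sub L$, because $\check\ep_i$ takes even values on roots. This settles the matter unless $b=\pm2\ep_i$ in type $C$ or $BC$ and $(a,b)\neq0$. In that case use (E1) if $a$ is proportional to $b$. Otherwise $\check a(b)=\pm2$, and we use (E2), which also gives $E_J=-E_J$.

For (R3), let $d\in\dot R_{ns}$ and $b\in\dot R$ be nonorthogonal, with the sign of $d$ chosen so that $b+d\in\dot R$. Then $S_b+L\sub S_{b+d}$, unless $b+d=\pm2\ep_i$ in type $C$ or $BC$. In that case $b,d$ are $\ep_t+\ep_p$ and $\ep_t-\ep_p$ up to order and signs, and (R3) reads
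\begin{equation}\label{cover}
l+l'\in E_T\quad\text{or}\quad l-l'\in E_P\qquad(l,l'\in L).
\end{equation}
The pairs $(l+l',l-l')$ are exactly the pairs in $L$ which are congruent modulo $2L$. So \eqref{cover} is equivalent to (E3).
\end{Example}

The method of lifting a basis and studying the fibres over the roots is the customary one for extended affine root systems; compare \cite{Y2} and \cite{GS}.

\begin{Thm}[Classification Theorem for Integral Type]\label{thmI}
Up to isomorphism, the root supersystems of integral type are exactly those of Example \ref{ext}. Those with a nondegenerate form are the images of the models modulo their radicals.
\end{Thm}
\begin{proof}
The second assertion follows from Proposition \ref{integral} and Theorem \ref{known}. Let $R$ be of integral type. By the same two results and Lemma \ref{models}(i), after rescaling the form there are a model $\dot R$ as in Lemma \ref{models} and a form preserving linear map $\pi:\dot\V\to\bar\V$ which takes $\dot R$ bijectively onto $\bar R$. Define a linear map $\ph:\dot\V\to\V$ by sending each $a\in\Pi$ to a root lying over $\pi(a)$. Then $\ph$ lifts $\pi$ and preserves the forms. The sets
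$$S_a:=\{s\in\V^0\mid\ph(a)+s\in R\}\qquad(a\in\dot R)$$
are nonempty, $S_{-a}=-S_a$, and $R=\bigcup_a(\ph(a)+S_a)$. Reflecting in $\ph(a)+s$ gives
\begin{equation}\label{fibre}
S_{r_ab}=S_b-\check a(b)s\qquad(a\in\dot R_{re},\ b\in\dot R,\ s\in S_a).
\end{equation}
Together with Lemma \ref{models}(ii), this shows that $0\in S_d$ for all $d\in\dot R_{ns}$. Since $\W$ fixes $\V^0$ pointwise, Lemma \ref{conj}(ii) shows that these sets $S_d$ agree up to sign.

\smallskip
\noindent\textbf{Step 1.} \emph{If there is an ordinary root, then there is a subgroup $L$ with $S_a=L$ for all nonsingular and all ordinary roots $a$.}

Let $b=d-d'$ be as in the definition of an ordinary root. By (R3), $S_d-S_{d'}\sub S_b$, so $0\in S_d\sub S_b$. By \eqref{fibre}, $S_{d'}=S_d-s$ for all $s\in S_b$. Taking $s=0$ gives $S_{d'}=S_d$, and $0\in S_{d'}$ gives $S_b\sub S_d$. Therefore $S_b=S_d$, and this set is closed under subtraction.

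\smallskip
\noindent\textbf{Step 2.} \emph{If the sets $S_d$, $d\in\dot R_{ns}$, are not subgroups, then $R$ is isomorphic to a system of Example \ref{ext} for the model of type $A$ with $|T|=|P|=2$.}

By Step 1 and Lemma \ref{models}(iii), $\dot R$ has type $C$ or $BC$, with $T=\{t\}$ and $P=\{p\}$. Write $X,Y,E,E'$ for the sets $S_a$ with $a=\ep_t+\ep_p,\ \ep_t-\ep_p,\ 2\ep_t,\ 2\ep_p$, respectively. By \eqref{fibre},
$$-Y=X-e,\qquad Y=X-e'\qquad(e\in E,\ e'\in E').$$
So $X$ is a union of cosets of the group $L$ generated by $E-E$ and $E'-E'$. Each of $E,E'$ lies in one coset of $L$. Since $0\in Y$, (R3) gives $X\sub E\cup E'$. As $X$ contains $0$ and is not a subgroup, it follows that
$$X=L\cup(c+L),\qquad 2c\notin L,\qquad\{E,E'\}=\{L,c+L\}$$
for some $c\in\V^0$. After interchanging $t,p$ and negating the form if necessary, we have $E'=L$ and so $Y=X$.

Suppose the type is $BC$, and take $s\in S_{\ep_t}$. By Lemma \ref{plane}(ii), both $-s$ and $c-s$ lie in $S_{\ep_p}$. Then \eqref{fibre} gives $X+2s=Y=X+2s-2c$. Hence $2c\in X$, which is false. So the type is $C$. Put
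$$\be_1:=\ph(2\ep_t)+c,\qquad\be_2:=-\ph(\ep_t+\ep_p),\qquad\be_3:=\ph(2\ep_p).$$
We have shown that
$$R=\pm\{\be_1,\ \be_2,\ \be_3,\ \be_1+\be_2,\ \be_2+\be_3,\ \be_1+\be_2+\be_3\}+L.$$
The Gram matrix of $\be_1,\be_2,\be_3$ is twice that of the basis $\ep_1-\ep_2$, $\ep_2-\ep_3$, $\ep_3-\ep_4$ for $A(\{1,2\},\{3,4\})$. This proves the step.

\smallskip
\noindent\textbf{Step 3.} We may now assume that $S_a$ is one subgroup $L$ for all nonsingular and all ordinary roots $a$. It remains to treat the roots listed in Lemma \ref{models}(iii).

Suppose that $b,b'$ are orthogonal real roots whose sum $d$ is a nonsingular root. Then $\check b(d)=\check b'(d)=2$, so Lemma \ref{plane}(ii) gives $L-S_b\sub S_{b'}$ and $L-S_{b'}\sub S_b$. Thus $S_b=-S_{b'}=S_b+L$. In type $G(3)$, we take $b=\pm\eta$ and $b'\in\Omega$ and get $S_{\pm\eta}=L$. In types $B$ and $BC$, we take $b=\pm\ep_t$ and $b'=\pm\ep_p$ with all choices of signs. We find that the sets $S_{\pm\ep_i}$ are all equal to one set $S=S+L$. Applying \eqref{fibre} with $a=\ep_t$ and $b=\ep_t+\ep_p$ gives $2S\sub L$.

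Finally, let the type be $C$ or $BC$. We use \eqref{fibre} three times. With $a=2\ep_i$ and $b$ nonsingular, it gives $S_{2\ep_i}\sub L$. With $b=2\ep_i$ and $a=\ep_i-\ep_j$, where $i,j$ lie in the same part $J$, it shows that $S_{2\ep_i}$ is a set $E_J$ depending only on $J$, and that (E2) holds. With $b=2\ep_i$ and $a=2\ep_i$ or $\ep_i$, it gives (E1). Lastly, (R3) gives \eqref{cover}, which is (E3).
\end{proof}

\subsection{Nonintegral type}
This subsection does not use Theorem \ref{known}. Let $\de,\ga\in\V$ be isotropic vectors with $(\de,\ga)\ne0$. Then $\V=\F\de\oplus\F\ga\oplus\U$, where $\U:=\{\de,\ga\}^\perp\supseteq\V^0$. We write $(x,y,u)$ for $x\de+y\ga+u$. The \emph{rotations} of the pair $\de,\ga$ are the isometries
$$t_g(x,y,u):=(g^{-1}x,gy,u)\qquad(g\in\F^\times).$$
If $(\de,\ga)=1$, then $Q(x,y,u)=xy-q(u)$ with $q:=-Q|_\U$. In this case we also use the isometries
$$\sigma(x,y,u):=(y,x,u),\qquad e_m(x,y,u):=\big(x,\ y-(u,m)+xq(m),\ u+xm\big)$$
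for $m\in\U$. The $e_m$ are the classical Eichler transformations \cite{E}. They fix $\ga$ and satisfy
\begin{equation}\label{eichler}
e_me_{m'}=e_{m+m'},\qquad t_ge_mt_g^{-1}=e_{gm}.
\end{equation}
For a subgroup $M$ which spans $\U$, let $\Gamma_M$ be the group generated by $\sigma$ and the $e_m$ with $m\in M$. Since $e_m(0,0,u)=(0,-(u,m),u)$,
\begin{equation}\label{move}
\text{every $\Gamma_M$-orbit in $\V\setminus\V^0$ contains a vector with $x\neq0$.}
\end{equation}

In the next two examples, $(\U,q)$ is a quadratic space and $\V=\F\de\oplus\F\ga\oplus\U$ carries the form $Q=xy-q(u)$.

\begin{Example}[Rank at least three]\label{big}
Let $K$ be a subfield of $\F$. Let $M$ be a $K$-subspace of $\U$ which spans $\U$ over $\F$ and satisfies $\{0\}\ne q(M)\sub K$. Let $N$ be a subset of $K$ such that
\begin{itemize}
\item[(N1)] $0\in N$, and $H:=\pm N\setminus\{0\}$ is a subgroup of $K^\times$;
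\item[(N2)] if $n,n'\in N$, then $n+n'\in N$ or $n-n'\in N$;
\item[(N3)] $N+q(M)\sub\pm N$.
\end{itemize}
Define
$$R(K,M,N):=\{(x,y,u)\notin\V^0\mid x,y\in\pm N,\ u\in M,\ xy-q(u)\in N\}.$$
By (N3), $q(M)\sub H\cup\{0\}$. So $H$ contains all nonzero squares of $K$, and therefore generates $K$ additively. We also note that
\begin{equation}\label{universal}
\text{if $-q(u)\in N$ for some $u\in M\setminus\V^0$, then $\pm N=K$.}
\end{equation}
Indeed, if $q(u)=0$, choose $m\in M$ with $(u,m)\neq0$. Then $q(m+au)$ runs through $K$ as $a$ does. If $q(u)\neq0$, then (N3) gives $(a^2-1)q(u)\in\pm N$ for all $a\in K$. For $c\in K\setminus\{1\}$ and $a=(c+1)/(c-1)$, we have $a^2-1=4c/(c-1)^2$, so $c\in\pm N$.
\end{Example}

\begin{Example}[Rank two]\label{two}
Let $q=0$, and let $H$ be a subgroup of $\F^\times$ properly containing $\{\pm1\}$. Let $M$ be a subgroup of $\U$ which spans $\U$ and satisfies $HM=M$. For each coset $C\in\F^\times/H$, let $N_C$ be a possibly empty subset of $\F$, and assume that
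\begin{itemize}
\item[(P1)] $0\in N_H\sub H\cup\{0\}$, and $N_C$ lies in the coset $C^2$ for $C\neq H$;
\item[(P2)] if $n\in N_C$ and $c\in C$, then $n+c\in N_C$ or $n-c\in N_C$.
\end{itemize}
Define
$$R(H,M,(N_C)):=\bigcup_C\{(x,y,u)\notin\V^0\mid x,y\in C\cup\{0\},\ u\in CM,\ xy\in N_C\}.$$
Taking $n=0$ in (P2) shows that $\pm N_H=H\cup\{0\}$. Dividing (P2) by a nonzero $n$ shows that
\begin{equation}\label{onek}
\text{if $N_C\ne\emptyset$ and $k\in C^{-1}$, then $1+k$ or $1-k$ lies in $H\cup\{0\}$.}
\end{equation}
\end{Example}

To treat the two examples together, in Example \ref{big} we put $N_H:=N$ and $N_C:=\emptyset$ for $C\neq H$. By (N3) and (P1), either of the two sets $R$ satisfies
\begin{equation}\label{chart}
(x,y,u)\in R\iff u\in xM\ \text{ and }\ xy-q(u)\in N_{xH}\qquad(x\neq0).
\end{equation}

\begin{lem}\label{exist}
The sets of Examples \ref{big} and \ref{two} are $\Gamma_M$-invariant irreducible root supersystems with multiplier group $H$.
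\end{lem}
\begin{proof}
Let $R$ be either set. It is stable under $-1$ and $\sigma$. By \eqref{chart}, each $e_m$ with $m\in M$ preserves the part of $R$ where $x\neq0$. An element $(0,y,u)$ of $R$ is fixed by $e_m$ if $u\in\V^0$. If $u\notin\V^0$, we are in Example \ref{big} and $\pm N=K$ by \eqref{universal}, so again $e_m(0,y,u)\in R$. Thus $R$ is $\Gamma_M$-invariant.

Using \eqref{move} and then $e_{-u/x}$, we can move any element of $R$ to one of the form $(x,y,0)$ with $x\neq0$. If $y\neq0$, then $x/y\in H$, and the reflection
$$(a,b,u)\mapsto(-bx/y,\,-ay/x,\,u)$$
in this vector preserves $R$. This proves (R2). If $y=0$, then $x\in H$. So it suffices to check (R3) for a root $h\ga$ with $h\in H$ and a root $\be=(a,b,u)$ with $a\ne0$. Since $Q(\be\pm h\ga)=Q(\be)\pm ah$, this follows from \eqref{chart} and (N2) or (P2).

The roots $\ga$ and $e_m\de$ $(m\in M)$ span $\V$, and $(e_m\de,\ga)=1$. No root is orthogonal to all of them, so $R$ is irreducible. Finally, $h\de\in R$ if and only if $h\in H$.
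\end{proof}

For the converse, let $R$ be any root supersystem of nonintegral type, with multiplier group $H$. We first find rotations in $\W$. Their commutators will then give Eichler transformations.

\begin{lem}\label{rot}
(i) For every pair of nonorthogonal nonsingular roots and every $h\in H$, at least one of the rotations $t_h,t_{-h}$ belongs to $\W$.

(ii) There is $g\in H$ with $1-g\in H$ such that $t_g\in\W$ for every such pair.
\end{lem}
\begin{proof}
Let $\de,\ga$ be such a pair. Changing the sign of $\ga$ does not change the rotations, so assume $\de+\ga\in R$. If $y\neq0$ and $\de+y\ga\in R$, then Lemma \ref{plane}(i) gives
$$y\in H\qquad\text{and}\qquad t_y=r_{\de+y\ga}\,r_{\de+\ga}\in\W.$$
By (R3) for the roots $h\ga$ and $\de$, this applies to one of $y=\pm h$. This proves (i).

Fix $h\in H\setminus\{\pm1\}$, independently of the pair. By (R3) for $h\ga$ and $\de+\ga$, the same observation applies to one of $y=1\pm h$. If only one of these two numbers lies in $H$, call it $g$. Then $t_g\in\W$ for every pair, and $1-g=\mp h\in H$. If both lie in $H$, put $g:=h^2$. Then $t_g=t_{h}^2=t_{-h}^2\in\W$ by (i), and $1-g=(1-h)(1+h)\in H$.
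\end{proof}

Now fix nonorthogonal $\de,\ga\in R_{ns}$ with $\de-\ga\in R$, and rescale the form so that $(\de,\ga)=1$. Then $\sigma=r_{\de-\ga}\in\W$. For $C\in\F^\times/H$, define
$$M:=\{m\in\U\mid e_m\in\W\},\qquad N_C:=\{xy\mid x\in C,\ (x,y,0)\in R\}.$$

\begin{Pro}\label{structure}
The set $M$ is a subgroup which spans $\U$ and satisfies $HM=M$. The sets $N_C$ satisfy (P1) and (P2), and $R$ satisfies \eqref{chart}.
\end{Pro}
\begin{proof}
By \eqref{eichler} and Lemma \ref{rot}(i), $M$ is a subgroup and $HM=M$.

Let $\be=(x,y,u)$ be a root with $x\neq0$, and put $m:=u/x$. We claim that $m\in M$. If $\be$ is real, then $r_\be\ga=\ga-(x/Q(\be))\be$ is a nonsingular root with nonzero first coordinate and the same ratio $m$. So we may assume that $\be$ is nonsingular, which means that $\be=xe_m\de$. Take $g$ as in Lemma \ref{rot}(ii). The rotation with parameter $g$ of the pair $\be,\ga$ is $e_mt_ge_{-m}$. Therefore
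$$e_{(1-g)m}=(e_mt_ge_{-m})\,t_g^{-1}\in\W.$$
Since $1-g\in H$, the claim follows.

Let $\V_1$ be the span of $\de$, $\ga$ and $M$. By the claim, it contains all roots with $x\neq0$. Applying $\sigma$, we see that it contains those with $y\ne0$. Applying the $e_m$, we see that it contains the roots $(0,0,u)$ which are not orthogonal to $M$. By Lemma \ref{conj}(i), $\V_1=\V$, so $M$ spans $\U$.

For $h\in H$, one of $t_h$ and $-t_{-h}$ preserves $R$, and both send $(x,y,0)$ to $(x/h,hy,0)$. Hence, for $x\neq0$, we have $(x,y,0)\in R$ if and only if $xy\in N_{xH}$. This and the claim give \eqref{chart}, because
$$e_{-u/x}(x,y,u)=\big(x,\ (xy-q(u))/x,\ 0\big).$$
Condition (P1) follows from Lemma \ref{plane}(i) and the definition of $H$. Condition (P2) is (R3) for the roots $(c/x)\ga$ and $(x,n/x,0)$, where $x\in C$.
\end{proof}

\begin{Pro}\label{field}
Suppose that the rank is at least three, and let $K$ be the subring of $\F$ generated by $H$. Then $K$ is a field, and $K$, $M$ and $N:=N_H$ are as in Example \ref{big}. Moreover, $N_C=\emptyset$ for all $C\ne H$.
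\end{Pro}
\begin{proof}
For $m\in M$, the vector $\sigma e_m\de=(q(m),1,m)$ is a nonsingular root. By \eqref{chart} and (P1), $q(m)\in H\cup\{0\}$. The group $M$ spans $\U\neq\V^0$, so $q(m)\neq0$ for some $m\in M$. Since $M$ is a $K$-module,
$$a^2=q(am)/q(m)\in H\qquad(0\ne a\in K).$$
So every nonzero element of $K$ is invertible in $K$.

Suppose that $N_C\neq\emptyset$ for some $C\neq H$. By \eqref{onek}, $C^{-1}\sub K^\times$. Thus $C^2=H$ and $C^{-1}=C$. Let $c\in C$. Applying \eqref{onek} to $c$ shows that one of $1\pm c$ lies in $H$. Applying it to $c^{-1}$ shows that one of $1\pm c$ lies in $C$. After multiplication by elements of $H$, this says:
\begin{equation}\label{split}
\text{for $h\in H$ and $c\in C$, one of $h\pm c$ lies in $H$ and the other in $C$.}
\end{equation}
As $|C|>2$, we can choose $c\in C\setminus\{\pm2\}$, with the sign such that $1+c\in H$. By \eqref{onek} for the coset $H$, one of the numbers $1\pm(1+c)$ lies in $H\cup\{0\}$. It cannot be $-c$, so $2+c\in H$. Now \eqref{split} with $h=2+c$ says that $2(1+c)$ and $2$ lie in different cosets of $H$. This contradicts $1+c\in H$.

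By \eqref{chart}, the first coordinate of every root therefore lies in $H\cup\{0\}=\pm N$. For $n\in N$ and $m\in M$, the root $\sigma e_m(1,n,0)$ has first coordinate $n+q(m)$. This gives (N3). Conditions (N1) and (N2) follow from (P1) and (P2).
\end{proof}

\begin{Thm}[Classification Theorem for Nonintegral Type]\label{thmII}
Up to isomorphism, the root supersystems of nonintegral type are exactly the following:
\begin{itemize}
\item in rank at least three, the systems $R(K,M,N)$ of Example \ref{big};
\item in rank two, the systems $R(H,M,(N_C))$ of Example \ref{two}.
\end{itemize}
Two systems $R,R'$ in this list are isomorphic if and only if $H=H'$ and there are $h\in H$ and a linear bijection $f:\U\to\U'$ such that
$$f(M)=M',\qquad q'\circ f=hq,\qquad N'_C=hN_C\ \text{ for all }C.$$
\end{Thm}
\begin{proof}
The listed systems are of nonintegral type by Lemma \ref{exist}. Conversely, let $R$ be of nonintegral type. Propositions \ref{structure} and \ref{field} attach to $R$ the data of Example \ref{two} if $\U=\V^0$, and those of Example \ref{big} otherwise. Let $R_1$ be the system defined by these data. Both $R$ and $R_1$ are $\Gamma_M$-invariant and satisfy \eqref{chart}. By \eqref{move}, $R=R_1$.

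Given $h$ and $f$ as in the statement, the map $(x,y,u)\mapsto(hx,y,f(u))$ is an isomorphism. Conversely, let $\psi$ be an isomorphism from $R$ to $R'$. The multiplier groups agree. By Lemma \ref{conj}(ii), we may assume that $\psi\ga=\ga'$. Then $\psi\de$ is a nonsingular root with nonzero first coordinate, so by \eqref{chart} it equals $he_m\de'$ with $h\in H$ and $m\in M'$. Composing with $e_{-m}$, we get $\psi\de=h\de'$. Now $\psi$ multiplies the form by $h$ and restricts to a bijection $f:\U\to\U'$. Comparing \eqref{chart} for $R$ and $R'$ gives the stated relations.
\end{proof}

\subsection{Consequences}
In most situations, the systems of Example \ref{big} have a simpler description.

\begin{Pro}\label{explicit}
Let $K$ and $M$ be as in Example \ref{big}.

(i) The sets $N$ which satisfy (N1)--(N3) and $\pm N=K$ are exactly the complements in $K$ of the subsets $Z\sub K\setminus\{0\}$ that are closed under taking midpoints. For these,
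$$R(K,M,N)=\{v\in(K\de\oplus K\ga\oplus M)\setminus\V^0\mid Q(v)\notin Z\}.$$

(ii) There are no other sets $N$ if $K$ has at most one ordering. The same holds if there is a relation $q(m_1)+\cdots+q(m_r)=0$ with $r\geq1$ and all $m_i\in M\setminus\V^0$.
\end{Pro}
\begin{proof}
(i) If $\pm N=K$, then (N3) is automatic, and (N2) says that no element of $N$ is the midpoint of two elements of $K\setminus N$. Conversely, a set $Z$ as in the statement cannot contain both $z$ and $-z$, so its complement satisfies $\pm N=K$.

(ii) Suppose $\pm N\neq K$, and let $n\in N$ and $m\in M\setminus\V^0$. By (N3), $z:=n+q(m)\in\pm N$. By \eqref{universal}, $n-z=-q(m)\notin N$. So (N2) gives $2n+q(m)\in N$. Using this first with $2m/3$ and then with $m/3$, we get $4n+q(m)\in N$. Since
$$q(m_1)+\cdots+q(m_r)=q(m_1)+4\sum_{i\geq2}q(m_i/2),$$
induction shows that all sums of elements of $q(M)$ lie in $N$. A relation as in (ii) would give $-q(m_1)\in N$, contrary to \eqref{universal}.

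Next choose $m\in M$ with $q(m)\neq0$. Then $q(m)\in H$ and $q(m)\sum a_i^2\in N$ for all $a_i\in K$, so $\pm N$ contains all sums of squares. By the Artin--Schreier theorem \cite[Chapter VIII]{L}, the sums of squares are the elements which are nonnegative in every ordering. If $K$ had at most one ordering, we would get $\pm N=K$.
\end{proof}

\begin{rem}\label{many}
(i) If $K$ has at least two orderings and $q|_M$ is a sum of squares of coordinates, then the set $N$ of all sums of squares satisfies (N1)--(N3), and $\pm N\neq K$. So the hypotheses in Proposition \ref{explicit}(ii) cannot be omitted.

(ii) Take $K=\Q$ and $Z=\{z\in\Q\mid1<z<\theta\}$ for a real number $\theta>1$. By Theorem \ref{thmII}, different values of $\theta$ give nonisomorphic systems. This happens over every $\F$ and in every rank at least three.

(iii) Let $\mathcal O\sub\F$ be a local ring in which $2$ is a unit. Then $H=\mathcal O^\times$, $N_H=H\cup\{0\}$ and $N_C=\emptyset$ for $C\ne H$ satisfy (P1) and (P2). Since $H$ generates $\mathcal O$, distinct rings give nonisomorphic systems of rank two.
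\end{rem}

\begin{Example}
Suppose that $\F$ contains a primitive cube root of unity $\zeta$, and put $\mu_6:=\{\pm1,\pm\zeta,\pm\zeta^2\}$. In the plane with $Q(x\de+y\ga)=xy$, set
$$\mathcal E:=\{x\de+y\ga\mid x,y\in\mu_6\cup\{0\}\}\setminus\{0\}.$$
Since $1+\zeta+\zeta^2=0$, the sum or the difference of any two elements of $\mu_6$ lies in $\mu_6\cup\{0\}$. So $\mathcal E$ is the system of Example \ref{two} with $\U=\{0\}$, $H=\mu_6$, $N_H=\mu_6\cup\{0\}$ and all other $N_C$ empty. It has $36$ real and $12$ nonsingular roots, and $\zeta$ is one of its Cartan numbers.
\end{Example}

\begin{cor}\label{finite}
Let $R$ be an irreducible root supersystem with a nondegenerate form and a nonsingular root $\de$. The following are equivalent:
\begin{itemize}
\item[(a)] $R\cap\F\de$ is finite;
\item[(b)] $R_{re}$ is locally finite;
\item[(c)] $R$ is isomorphic to $\mathcal E$ or to the image of a model modulo its radical.
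\end{itemize}
In particular, $|R\cap\F\de|$ is $2$, $6$ or infinite.
\end{cor}
\begin{proof}
Clearly (c) implies (b). Choose $\ga\in R_{ns}$ not orthogonal to $\de$. For each $h\in H$, one of $\de\pm h\ga$ is a real root, so (b) implies (a).

Assume (a), so that $H$ is finite. By Theorem \ref{thmI}, we may suppose $H\neq\{\pm1\}$. In Example \ref{big} we have $4\in H$. So by Theorem \ref{thmII}, $R$ is as in Example \ref{two}, with $\U=\{0\}$. Embed the cyclotomic field $\Q(H)$ in $\mathbb C$. For $h\in H\setminus\{\pm1\}$, \eqref{onek} shows that $|1+h|=1$ or $|1-h|=1$, whence $h^6=1$. Therefore $H=\mu_6$.

If $C\neq H$ and $N_C\neq\emptyset$, then \eqref{onek} gives
$$C^{-1}\sub\pm(1-H)\setminus(H\cup\{0\})=\pm\{2,\ 1-\zeta,\ 1-\zeta^2\}.$$
This is impossible, because the six elements of $C^{-1}$ have the same absolute value. Finally, if $0\neq n\in N_H$, then $n-\zeta n\notin H\cup\{0\}$. So (P2) gives $n+\zeta n=-\zeta^2n\in N_H$. Since $-\zeta^2$ generates $\mu_6$, we get $N_H=\mu_6\cup\{0\}$, and $R\cong\mathcal E$.
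\end{proof}

\end{document}
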